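\documentclass[fleqn,preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\noindent {\bf Proof.\,}}{\qed\medskip}

\def\SC{\textsc{Stable Cutset}}
\def\MC{\textsc{Matching Cut}}
\def\LC{\textsc{List 3-Coloring}}
\def\LH{\textsc{List $H$-Coloring}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Z}{\mathbb{Z}_3}
\newcommand{\Hs}{H_{\mathrm{sc}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\begin{frontmatter}

\title{Complexity dichotomies for Stable Cutset and List 3-Coloring in (bipartite) graphs of fixed diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stable cutset of a graph is an independent set whose removal disconnects the graph. Matching cuts are essentially the stable cutsets of line graphs. We prove that a graph of diameter~$2$ has only polynomially many stable cutsets and that all of them can be listed in polynomial time. For every fixed $d\ge3$, deciding whether a graph of diameter $d$ has a stable cutset is $\NP$-complete.

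The same method solves \LC\ in polynomial time in bipartite graphs of diameter at most~$3$. This is the case left open in the classification of Campos et al.\ (2021), and only subexponential algorithms were known for it. More generally, we solve the list homomorphism problem in these graphs for every fixed target in which no two vertices have two common neighbors.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{stable cutset} of a connected graph $G$ is an independent set $S$ such that $G-S$ is disconnected. This notion generalizes that of a \emph{matching cut}, an edge cut that is a matching: a connected graph of minimum degree at least two has a matching cut exactly when its line graph has a stable cutset; see~\cite{BDLS,Chvatal}.

\medskip\noindent
\fbox{\begin{minipage}{.955\textwidth}
\SC\\[.5ex]
\begin{tabular}{l l}
{\em Instance:}& A connected graph $G$.\\
{\em Question:}& Is there a stable cutset in $G$?
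\end{tabular}
\end{minipage}}

\medskip
Stable cutsets can be described by colorings. Let $\Hs$ be the graph on $\Z=\{0,1,2\}$ in which $a$ and $b$ are adjacent when $a+b\neq0$; it is a path with a loop at each end. Then $S$ is a stable cutset of $G$ if and only if $S=c^{-1}(0)$ for a homomorphism $c\colon G\to\Hs$ that uses both $1$ and $2$. This leads to the following problem for a fixed graph $H$, possibly with loops. For $H=K_3$ it is \LC.

\medskip\noindent
\fbox{\begin{minipage}{.955\textwidth}
\LH\\[.5ex]
\begin{tabular}{l l}
{\em Instance:}& A graph $G$ and a list $L(v)\subseteq V(H)$ for each vertex $v$.\\
{\em Question:}& Is there a homomorphism $c\colon G\to H$ with $c(v)\in L(v)$\\
& for all $v$?
\end{tabular}
\end{minipage}}

\medskip\noindent
We study how the complexity of these problems depends on the diameter of $G$.

\subsection{Previous results}
\MC, the problem of deciding whether a graph has a matching cut, is polynomial for diameter~$2$~\cite{BJ}. Le and Le~\cite{LeLe} proved that it is $\NP$-complete for every fixed diameter $d\ge3$. They also showed that in bipartite graphs it is polynomial for $d\le3$ and $\NP$-complete for $d\ge4$. Their algorithms color a few vertices, apply forcing rules, and finish with 2-SAT. Similar classifications have since been obtained for the radius~\cite{LPR} and for variants of the problem~\cite{Lucke,LMPS}.

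Stable cutsets were first studied in connection with perfect graphs~\cite{CF,Tucker}. \SC\ is $\NP$-complete~\cite{BDLS,Chvatal}, even in $5$-regular line graphs of bipartite graphs~\cite{LeR}. See~\cite{RRS} for exact and parameterized algorithms. We know of no earlier classification by diameter.

Campos et al.~\cite{Campos} classified \textsc{List $k$-Coloring} and \textsc{$k$-Precoloring Extension} in bipartite graphs of diameter at most $d$, with one exception. Both problems are polynomial if $k\le2$ or $d\le2$, and $\NP$-complete if $k,d\ge3$ and $(k,d)\ne(3,3)$. They left the case $(k,d)=(3,3)$ open. The fastest algorithm we know for it is that of Groenland, Koerts and Spirkl~\cite{GKS} for all graphs of diameter~$3$. It runs in time $2^{O(n^{2/3-\varepsilon})}$ for any $\varepsilon<1/33$, and improves on D\k{e}bski, Piecyk and Rz\k{a}\.zewski~\cite{DPR}, who also gave subexponential algorithms for some other targets~$H$. Without bipartiteness, \textsc{3-Coloring} is $\NP$-complete for diameter~$3$~\cite{MS}. The related question about \textsc{3-Coloring} for diameter~$2$, discussed in~\cite{DPR,GKS,MS}, is not addressed here.

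\subsection{Our contributions}
Our main results are the following.
\begin{itemize}
\item \SC\ is $\NP$-complete for every fixed diameter $d\ge3$ (Theorem~\ref{thm:hard}). In a graph of diameter~$2$, \emph{all} stable cutsets can be listed in polynomial time (Theorem~\ref{thm:sc}).
\item If no two vertices of $H$ have two common neighbors, then \LH\ is polynomial in bipartite graphs of diameter at most~$3$ (Theorem~\ref{thm:bip}). The case $H=K_3$ settles the open problem of~\cite{Campos}. Thus \LC\ in bipartite graphs is polynomial for $d\le3$ and $\NP$-complete for $d\ge4$.
\end{itemize}
The second result applies to every graph $H$ without loops and $4$-cycles. If such an $H$ contains a cycle, the unrestricted problem is $\NP$-complete~\cite{FHH}.

In both settings there is one forcing rule, also used in~\cite{DPR}: a vertex with two differently colored neighbors has only one possible color. Two neighbors of the same color leave a choice, so forcing from a few vertices need not reduce the problem to 2-SAT as it does in~\cite{LeLe}. Instead, we try to build many mutually independent partial colorings. A family of $m$ of them produces $2^m$ distinct vertices, so the attempt fails after at most $\log_2 n$ steps. Each failure yields a new partial coloring of \emph{bounded size} all of whose extensions are accounted for. This can happen only polynomially often.

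We use two standard tools. One is local consistency~\cite{FV}. The other is enumeration by the Sauer--Shelah lemma, which Anand, Lee and Sharma~\cite{ALS} applied to complete constraint systems. Related in spirit is the work of Barto, DeMeo and Mottet~\cite{BDM} on enumerating homomorphisms between algebras. There the operations determine their values, whereas taking a common neighbor does not.

\subsection{Notation and terminology}
The input graph $G=(V,E)$ is simple and connected and has $n\ge2$ vertices. We write $N(v)$ for the neighborhood of $v$ and $\dom\varphi$ for the domain of a partial map~$\varphi$. The \emph{size} of $\varphi$ is $|\dom\varphi|$. We identify a partial map with its set of assignments, so $\varphi\subseteq\psi$ means that $\psi$ extends $\varphi$.

If $G$ has diameter~$2$, any two non-adjacent vertices have a common neighbor. If $G$ is bipartite of diameter at most~$3$, any two vertices of the same color class have one. In both statements the two vertices may be equal.

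\begin{fact}\label{f:ss}
Fix $D\ge1$. Let $\mathcal A$ be a given set of partial maps of size at most $D$ from an $n$-element set $U$ to a two-element set. Suppose that no $D$-element subset of $U$ has all its $2^D$ maps in $\mathcal A$. Then there are $O(n^{D-1})$ maps on $U$ all of whose restrictions of size at most $D$ lie in $\mathcal A$, and they can be listed in polynomial time.
\end{fact}
\begin{proof}
The bound is the Sauer--Shelah lemma~\cite{Sauer,Shelah}. It also holds for every subset of $U$, so we can build the list by adding one element of $U$ at a time.
\end{proof}

Section~\ref{sec:hard} contains the hardness result. Section~\ref{sec:cover} proves a covering lemma, which we apply to bipartite graphs in Section~\ref{sec:bip} and to stable cutsets in Section~\ref{sec:sc}. Section~\ref{sec:con} closes with two questions.

\section{Stable Cutset in graphs of fixed diameter $d\ge3$}\label{sec:hard}

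Given an instance $G=(V,E)$ of \SC, build $G'$ from $G$ as follows.
\begin{itemize}
\item For each edge $e$, add a \emph{hub} $h_e$ adjacent to both ends of $e$.
\item For each $v\in V$, add a complete bipartite graph with color classes $\{p_{v,e}:e\in E\}$ and $\{p'_{v,e}:e\in E\}$. For every $e\in E$, join $p_{v,e}$ to $v$ and $h_e$, and join $p'_{v,e}$ to $h_e$.
\end{itemize}

\begin{lemma}\label{lem:red}
$G'$ has diameter at most $3$. It has a stable cutset if and only if $G$ has one.
\end{lemma}
\begin{proof}
Every vertex that is not a hub is adjacent to some hub and is within distance $2$ of every hub. Every hub has a neighbor that is not a hub. Hence the diameter is at most~$3$.

Let $c\colon G\to\Hs$ be a homomorphism. Exactly one non-zero color occurs on each edge $e$; give it to $h_e$. If $c(v)\ne0$, put $c(p_{v,e})=0$ and $c(p'_{v,e})=c(h_e)$ for all $e$. If $c(v)=0$, put $c(p_{v,e})=c(h_e)$ and $c(p'_{v,e})=0$ for all $e$. This extends $c$ to a homomorphism $G'\to\Hs$.

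Conversely, let $c\colon G'\to\Hs$ be a homomorphism. By symmetry, it suffices to show that color $2$ does not occur at all if it does not occur on $V$. A non-zero color that occurs on a triangle occurs on it at least twice. So no hub has color~$2$, and if $p_{v,e}$ or $p'_{v,e}$ has color $2$, then both have. Suppose this happens. Then $c(v)=0$, and $c(p_{v,f}),c(p'_{v,f})\in\{0,2\}$ for all $f\in E$. For an edge $f$ at $v$ we get $c(h_f)=1$. Thus the adjacent vertices $p_{v,f}$ and $p'_{v,f}$ both have color $0$, a contradiction.
\end{proof}

Adding a vertex adjacent to both ends of an edge does not change the answer, by the remark on triangles, and raises the diameter by at most one. Attaching a longer and longer strip of triangles to $G'$ in this way, we reach diameter exactly $d$ after $O(d)$ steps. We obtain:

\begin{theorem}\label{thm:hard}
\SC\ is $\NP$-complete in graphs of diameter $d$, for each fixed $d\ge3$.
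\end{theorem}

\section{A covering lemma}\label{sec:cover}

\subsection{Planes, worlds and bases}

A \emph{plane} is a finite non-empty system of points and lines with these properties:
\begin{itemize}
\item two distinct points lie on exactly one line, and two distinct lines meet in exactly one point;
\item every line contains at least two points and misses at least one, and every point lies on at least two lines and misses at least one.
\end{itemize}
We write $AB$ for the line through $A$ and $B$. A plane is \emph{thick} if every line has at least three points. It is a \emph{near-pencil} if one line contains all points but one, the \emph{apex}. Lines through the apex have two points.

Every plane is of one of these two kinds. Indeed, let $\{P,X\}$ be a line, so that every line contains $P$ or $X$. With only three points we have a near-pencil. Otherwise take points $Y,Z$ off $PX$, say with $X\in YZ$. If some point $Y'\ne P$ were off $YZ$, then $Y'Y$ and $Y'Z$ would both contain $P$, and so would both equal $YZ$. Thus all points other than $P$ lie on $YZ$.

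Throughout this section $H$ is fixed, and we are in one of two settings.
\begin{itemize}
\item[(S1)] $G$ is bipartite with color classes $V_0,V_1$, and $H$ is the incidence graph of a plane with point set $H_0$ and line set $H_1$.
\item[(S2)] $V_0=V_1=V$, $H=\Hs$ and $H_0=H_1=\Z$. We read each residue both as a point and as a line, with adjacency as incidence. This gives a near-pencil with three points.
\end{itemize}
Distinct $a,b\in H_s$ have a unique common neighbor $a\oplus b\in H_{1-s}$. In (S2) it is $a+b$. Fix distinct lines $\ell_1,\ell_2$. In a near-pencil we take $\ell_i=\{P,X_i\}$, where $P$ is the apex. In (S2) we take $P=0$ and $\ell_i=X_i=i$.

A \emph{partial coloring} is a homomorphism from an induced subgraph of $G$ to $H$ that maps vertices of $V_s$ into $H_s$. It is a \emph{coloring} if its domain is $V$. A partial coloring is \emph{final} if it colors a vertex $q\in V_1$ with some $\ell_i$, a vertex $q'\in V_0$ with a point off $\ell_i$, and all of $N(q)\cup N(q')$.

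A partial coloring is \emph{closed} if it colors every vertex that has two neighbors of distinct colors $a$ and $b$. That vertex then has color $a\oplus b$. If $\varphi$ has a closed extension, it has a smallest one, its \emph{closure}. Repeated forcing computes the closure, or shows that there is none, in polynomial time.

The algorithm maintains a list $\cL$ of final partial colorings and a set $\cN$ of partial colorings of bounded size, called \emph{nogoods}. Both start empty and only grow. A coloring is \emph{covered} if it extends a member of $\cL$. We maintain the invariant
\begin{itemize}
\item[(I)] every coloring that extends a nogood is covered.
\end{itemize}
A \emph{world} is a closed partial coloring that extends no nogood. A partial map is \emph{admissible} if some world extends it. This is tested by computing its closure. By (I), every uncovered coloring is a world, so all its restrictions are admissible.

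A \emph{base} is a partial coloring $\beta$ of size at most $\max\{27,|V(H)|\}$ such that, for $s=0,1$,
\begin{itemize}
\item[(b1)] every color of $H_s$ occurs on $V_s$;
\item[(b2)] for all $u,v\in V_s$ and all non-adjacent colors $a\in H_s$, $a'\in H_{1-s}$, there is a walk $v,\bar v,v',w,u$ in $G$ such that $\bar v$ has a neighbor of $\beta$-color $a$ and $v'$ has a neighbor of $\beta$-color $a'$.
\end{itemize}
All bases can be listed in polynomial time by exhaustive search.

\begin{lemma}[Covering lemma]\label{lem:cover}
In polynomial time we can compute $\cL$ and $\cN$ such that (I) holds and no base is admissible.
\end{lemma}

The rest of the section proves this. Fix a base $\beta$. \emph{All worlds considered in the rest of this section extend $\beta$.}

\subsection{Switches}

Consider a family $g_1,\dots,g_m$ of worlds. A vertex is \emph{defined} if every $g_i$ colors it. Two defined vertices are \emph{apart} if every $g_i$ gives them different colors. All vertices whose existence is asserted in this subsection are defined and can be found in polynomial time.

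\begin{lemma}\label{lem:sum}
Let $u,v\in V_s$ be apart, and let $v$ receive at most two colors in the family. Then some $w\in V_{1-s}$ has $g_i(w)=g_i(u)\oplus g_i(v)$ for all $i$.
\end{lemma}
\begin{proof}
The colors of $v$ have a common neighbor $a'$. Choose $a\in H_s$ non-adjacent to $a'$, and take the walk from (b2). As $g_i$ is closed and $g_i(v)\ne a$, we have $g_i(\bar v)=g_i(v)\oplus a$. This color is adjacent to $a$, so it differs from $a'$. Hence $g_i(v')=g_i(\bar v)\oplus a'=g_i(v)$. So $w$ is as required.
\end{proof}

We call $w$ a \emph{sum} of $u$ and $v$. A \emph{switch} for $g_j$ is a set $C_j$ of at most $\sigma=|H_0|^2+|H_1|^2$ defined vertices with the following property. For $s=0,1$ and all $a,b\in H_s$, some vertex of $C_j\cap V_s$ has color $b$ in $g_j$ and color $a$ in all other worlds of the family. We denote such a vertex by $[a;b]$.

\begin{lemma}\label{lem:steer}
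Suppose $g_j$ has a switch. Let $u\in V_s$ be a defined vertex whose colors in the other worlds have a common neighbor, and let $b\in H_s$. Then some $u'\in V_s$ has color $b$ in $g_j$ and the same color as $u$ in every other world.
\end{lemma}
\begin{proof}
Let $a'$ be that common neighbor, and let $a\in H_s$ be non-adjacent to $a'$. Choose a common neighbor $e$ of $g_j(u)$ and $b$. Choose a neighbor $b_1\ne g_j(u)$ of $e$ and a neighbor $b_2\ne e$ of $b$.

The vertices $u$ and $[a;b_1]$ are apart. Their sum $w$ has color $e$ in $g_j$ and color $g_i(u)\oplus a\ne a'$ in $g_i$ for $i\ne j$. So $w$ and $[a';b_2]$ are apart, and their sum is the required $u'$.
\end{proof}

We say that $u'$ is obtained from $u$ by \emph{steering $g_j$ to $b$}. A family is \emph{independent} if each of its worlds has a switch.

\begin{lemma}\label{lem:ind}
Let $g_1,\dots,g_m$ be independent with switches $C_1,\dots,C_m$.
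\begin{itemize}
\item[(i)] We have $2^m\le n$.
\item[(ii)] Let $g$ be a world that colors $C_1\cup\dots\cup C_m$ and agrees with $g_j$ on $C_j$. Then replacing $g_j$ by $g$ gives an independent family, and switches for it can be found in polynomial time.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $A,B$ be distinct points. Start with a vertex of $\beta$-color $A$, and steer each world in turn to $A$ or to $B$. All colors stay on the line $AB$, so Lemma~\ref{lem:steer} applies at each step. We obtain a vertex for each of the $2^m$ color patterns.

(ii) The set $C_j$ is a switch for $g$ in the new family. For $i\ne j$, a vertex $[a;b]\in C_i$ is still defined, and it has at most two colors in the worlds other than $g$. Steer $g$ to $a$. The resulting vertices form a switch for $g_i$.
\end{proof}

The next lemma builds a switch from a few of its vertices. A set of ordered pairs of points is a \emph{seed} if
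\begin{itemize}
\item the plane is thick and the set contains a pair of distinct points, or
\item the plane is a near-pencil and the set contains $(P,X_1)$, $(X_1,P)$, $(P,X_2)$ and $(X_2,P)$.
\end{itemize}
Reversing all pairs of a seed gives a seed.

\begin{lemma}\label{lem:seed}
Let $h$ be a world of a family. For $s=0,1$, let $R_s$ be the set of pairs $(a,b)$ such that some vertex of $V_s$ has color $b$ in $h$ and color $a$ in all other worlds. If $R_0$ contains a seed, then $h$ has a switch.
\end{lemma}
\begin{proof}
By (b1), $R_s$ contains all pairs $(a,a)$. By Lemma~\ref{lem:sum}, if $(a,b),(a',b')\in R_s$ with $a\ne a'$ and $b\ne b'$, then $(a\oplus a',b\oplus b')\in R_{1-s}$. Let $(A,B)\in R_0$ with $A\ne B$, and let $Y$ be a point off $AB$. We have three rules.
\begin{itemize}
\item[(1)] $(AY,BY)\in R_1$. To see this, combine $(A,B)$ with $(Y,Y)$.
\item[(2)] If $(B,Y)\in R_0$, then $(A,Y)\in R_0$. Indeed, $(AB,BY)\in R_1$; combine it with $(AY,AY)$.
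\item[(3)] If $BY$ has a third point $Z$, then $(A,Y)\in R_0$. Indeed, $(AZ,BZ)\in R_1$ by (1); combine it with $(AY,AY)$.
\end{itemize}
Rule (3) also holds with the two coordinates exchanged.

In a thick plane, at most two uses of (3) turn $(A,B)$ into $(A,Y)$ for any $Y\ne A$. The same holds in the first coordinate, so $R_0$ contains all pairs. In a near-pencil with points $P,X_1,\dots,X_t$, rule (3) gives $(P,X_i)$ and $(X_i,P)$ for $i\ge3$. Rule (2) then gives all $(X_i,X_j)$. In both cases $R_1$ contains all pairs by (1).
\end{proof}

\subsection{Splitting a world}

For $i=1,2$, let $B_i$ be the set of vertices of $V_0$ that have a neighbor of $\beta$-color $\ell_i$. In any partial coloring extending $\beta$, the colors on $B_i$ are points of $\ell_i$.

\begin{fact}\label{f:final}
A closed extension of $\beta$ that colors all of $B_i$ is final.
\end{fact}
\begin{proof}
Choose $q\in V_1$ of $\beta$-color $\ell_i$, and $q'\in V_0$ whose $\beta$-color is off $\ell_i$. Then $N(q)\subseteq B_i$. By (b2), every $x\in N(q')$ has a neighbor in $B_i$. The color of that neighbor differs from the color of $q'$, so $x$ is colored.
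\end{proof}

To \emph{record} a map $\theta$ on $B_i$ means to add the closure of $\beta\cup\theta$ to $\cL$, if that closure exists. Afterwards every coloring extending $\beta\cup\theta$ is covered.

\begin{lemma}\label{lem:split}
Given a world $g$, we can in polynomial time enlarge $\cL$ and reach one of the following outcomes.
\begin{itemize}
\item[(a)] Every coloring extending $g$ is covered.
\item[(b)] We find worlds $h,h'\supseteq g$ and a set $W\subseteq B_1\cup B_2$ of at most four vertices, colored by both, such that $\{(h(v),h'(v)):v\in W\}$ is a seed.
\end{itemize}
\end{lemma}
\begin{proof}
First let the plane be thick. For each $v\in B_1$, find the colors $a$ for which $g\cup\{v\mapsto a\}$ is admissible. If some $v$ has two such colors, the two closures give (b). If some $v$ has none, we have (a). Otherwise record the unique resulting map on $B_1$, and we have (a).

Now let the plane be a near-pencil, so that only $P$ and $X_i$ can occur on $B_i$. Let $\F$ consist of all maps $\psi$ of size at most $30$ with $\dom\psi\subseteq B_1\cup B_2$ such that $g\cup\psi$ is admissible. A set $T\subseteq B_i$ is \emph{shattered over $\psi$} if $\psi\cup\theta\in\F$ for every $\theta\colon T\to\{P,X_i\}$. As long as possible, delete a member $\psi$ from $\F$ by one of these rules.
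\begin{description}
\item[(R1)] Some restriction of $\psi$ is not in $\F$.
\item[(R2)] $\psi$ has size less than $30$, and for some $v\in B_1\cup B_2$ no extension of $\psi$ to $v$ is in $\F$.
\item[(R3)] $\psi$ has size at most $27$, and for some $i$ no three-element subset of $B_i$ is shattered over $\psi$. Before deleting $\psi$, record every $\theta\colon B_i\to\{P,X_i\}$ such that $\psi\cup\theta|_T\in\F$ for all $T\subseteq B_i$ with $|T|\le3$.
\end{description}
By Fact~\ref{f:ss}, this takes polynomial time. Throughout, if an uncovered coloring extends $g$, then all its restrictions to at most $30$ vertices of $B_1\cup B_2$ are in $\F$. This holds initially, and (R1) and (R2) preserve it. Rule (R3) preserves it because such a coloring, if it extends $\psi$, becomes covered before $\psi$ is deleted. So if $\F$ becomes empty, we have (a).

Suppose that $\F$ is non-empty at the end. Two members $\psi,\psi'$ \emph{cross on $B_i$} if there are $u,v\in B_i$, colored by both, with
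\[
\psi(u)=\psi'(v)=P\quad\text{and}\quad\psi'(u)=\psi(v)=X_i.
\]
If two members cross on both $B_1$ and $B_2$, we can find them by exhaustive search. The closures of $g\cup\psi$ and $g\cup\psi'$ then give (b). Assume, for a contradiction, that no two members cross on both sets.

Say that $\alpha\in\F$ \emph{implies} the assignment $v\mapsto a$ if every member of $\F$ that extends $\alpha$ and colors $v$ gives it color $a$.

\begin{claim}
Let $\chi\in\F$ have size at most $16$, and let $i\in\{1,2\}$. There is an $\alpha$ of size at most $5$ such that $\chi\cup\alpha\in\F$ and $\alpha$ implies every assignment that $\chi$ makes on $B_i$.
\end{claim}
{\em Proof of the Claim:}\, Let $j=3-i$. Since (R3) does not apply, some set $\{u_1,u_2,u_3\}\subseteq B_j$ is shattered over $\chi$. For $r=1,2,3$, extend $\chi$ to $\chi_r\in\F$ by giving $u_r$ color $P$ and the other two vertices color $X_j$. Some three-element subset of $B_i$ is shattered over $\chi_r$. Let $T$ be the union of these three subsets.

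By (R2), each $\chi_r$ has at least eight extensions to $T$ in $\F$; they have size at most $28$. Choose extensions $\psi_r\supseteq\chi_r$ that are pairwise different on $T$. They cross pairwise on $B_j$, so they do not cross on $B_i$. After renumbering, the sets $Z_r=\{v\in T:\psi_r(v)=P\}$ therefore satisfy
\[
Z_1\subsetneq Z_2\subsetneq Z_3.
\]
Pick $x\in Z_2\setminus Z_1$ and $y\in Z_3\setminus Z_2$. Let $\alpha$ be the restriction of $\psi_2$ to $\{u_1,u_2,u_3,x,y\}$. Then $\chi\cup\alpha\in\F$ by (R1).

Suppose that $\alpha'\in\F$ extends $\alpha$ and disagrees with $\chi$ at some $v\in B_i$. Note that $\alpha'$ crosses both $\psi_1$ and $\psi_3$ on $B_j$. If $\chi(v)=P$, then $v$ and $x$ show that $\alpha'$ also crosses $\psi_1$ on $B_i$. If $\chi(v)=X_i$, then $v$ and $y$ show that $\alpha'$ also crosses $\psi_3$ on $B_i$. Both contradict our assumption, and the Claim follows.

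\smallskip
Among the members of $\F$ of size at most $10$, choose $\psi$ that implies the largest number of assignments. Some triple is shattered over $\psi$. So we can extend $\psi$ to $\psi^+\in\F$ by one assignment that $\psi$ does not imply. The Claim for $\chi=\psi^+$ and $i=1$ gives $\alpha_1$. The Claim for $\chi=\psi^+\cup\alpha_1$ and $i=2$ gives $\alpha_2$. Then $\alpha=\alpha_1\cup\alpha_2$ lies in $\F$, has size at most $10$, and implies every assignment of $\psi^+$.

Moreover, $\alpha$ implies every assignment $v\mapsto a$ that $\psi$ implies. Indeed, take a member of $\F$ that extends $\alpha$ and colors $v$. Restrict it to $\dom\alpha\cup\{v\}$, and extend the result within $\F$ to $\dom\psi$. This extension contains $\psi$, so it gives $v$ color $a$. Thus $\alpha$ implies more assignments than $\psi$, a contradiction.
\end{proof}

\subsection{Proof of the covering lemma}

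We show that, if $\beta$ is admissible, we can in polynomial time add a \emph{new} nogood of size at most $|\dom\beta|+\sigma$ while keeping (I). There are only polynomially many possible nogoods. Repeating this for each base until it is no longer admissible therefore proves Lemma~\ref{lem:cover}.

Start with $m=1$ and let $g_1$ be the closure of $\beta$. By (b1), this family is independent. Given an independent family $g_1,\dots,g_m$, the steps below either add a nogood and stop, or produce an independent family of $m+1$ worlds. At any moment, $C$ denotes the union of the current switches $C_1,\dots,C_m$, and $\pi_j$ denotes the restriction of $g_j$ to $\dom\beta\cup C_j$. Since $g_j$ is a world, $\pi_j$ is not yet a nogood.

By Lemma~\ref{lem:ind}(i), $|C|\le\sigma\log_2n$. Hence we can try all assignments of colors to $C$ and four further vertices in polynomial time.

\paragraph{Step 1}
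For every admissible extension of $\pi_m$ with domain $\dom\beta\cup C$, apply Lemma~\ref{lem:split} to its closure. If outcome (a) occurs every time, then every coloring extending $\pi_m$ is covered. In that case add $\pi_m$ to $\cN$ and stop.

Otherwise one of these closures $g$ gives outcome (b), with worlds $h,h'\supseteq g$ and a set $W$. Replace $g_m$ by $g$, using Lemma~\ref{lem:ind}(ii).

\paragraph{Step 2}
For $j=1,\dots,m-1$ in turn, look for an admissible extension of $\pi_j$ with domain $\dom\beta\cup C\cup W$. If there is none, then every coloring extending $\pi_j$ is covered. In that case add $\pi_j$ to $\cN$ and stop. Otherwise replace $g_j$ by the closure of this extension, using Lemma~\ref{lem:ind}(ii).

\paragraph{Step 3}
Now $g_1,\dots,g_{m-1}$ all color $W$. Consider the family
\[
g_1,\dots,g_{m-1},h,h'.
\]
The world $g$ colors the current switches, and both $h$ and $h'$ extend $g$. So $C_1,\dots,C_{m-1}$ are still switches for $g_1,\dots,g_{m-1}$.

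Let $v\in W$, say $v\in B_i$. All colors of $v$ lie on $\ell_i$. By Lemma~\ref{lem:steer} we can steer $g_1,\dots,g_{m-1}$, one after another, to $h'(v)$, and all colors remain on $\ell_i$. This gives a vertex of $V_0$ with color $h(v)$ in $h$ and color $h'(v)$ in every other world. Doing so for all $v\in W$ realizes a seed, and Lemma~\ref{lem:seed} gives a switch for $h$. Symmetrically we get a switch for $h'$. The new family is independent.

\medskip
By Lemma~\ref{lem:ind}(i), Step 3 is reached at most $\log_2n$ times. So a new nogood is found in polynomial time, and Lemma~\ref{lem:cover} follows.\qed

\section{List coloring in bipartite graphs of diameter at most 3}\label{sec:bip}

Let $H$ be a fixed graph, possibly with loops, in which no two distinct vertices have two common neighbors. Let $G$ be bipartite of diameter at most~$3$, with color classes $V_0,V_1$.

Replace $H$ by its bipartite double cover. This graph has sides $H_s=V(H)\times\{s\}$, and $(a,0)$ is adjacent to $(b,1)$ when $ab\in E(H)$. For $v\in V_s$, replace $L(v)$ by $L(v)\times\{s\}$. The new instance is equivalent to the old one. So from now on $H$ is bipartite without $4$-cycles, and $L(v)\subseteq H_s$ for $v\in V_s$.

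Call an instance \emph{local} if every list is contained in the neighborhood of some vertex of $H$.

\begin{fact}\label{f:local}
Local instances can be solved in polynomial time.
\end{fact}
\begin{proof}
Let $uv\in E$ and $L(v)\subseteq N_H(e)$. A color in $L(u)$ either equals $e$ and is adjacent to all of $L(v)$, or has at most one neighbor in $L(v)$. So in every constraint, each value of either variable is compatible with no, one, or all values of the other. Systems of such \emph{0/1/all constraints} are solvable in polynomial time~\cite{CCJ}. (For \LC\ the lists have size at most two, and 2-SAT suffices.)
\end{proof}

\begin{theorem}\label{thm:bip}
Let $H$ be a graph in which no two distinct vertices have two common neighbors. Then \LH\ is solvable in polynomial time in bipartite graphs of diameter at most~$3$. In particular, so is \LC.
\end{theorem}
\begin{proof}
We generate polynomially many local instances by shrinking lists, so that every solution $c$ solves at least one of them. Let $H'$ be the subgraph of $H$ induced by the image of $c$. There are boundedly many possibilities for $H'$, and we try them all. Any two vertices on the same side of $H'$, equal or not, have a common neighbor in $H'$, because their preimages have one in $G$.

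Suppose first that some vertex $e$ of $H'$ is adjacent to the whole opposite side. Every other vertex on the side of $e$ then has exactly one neighbor, and this neighbor is the same for all of them. So each side of $H'$ lies in the neighborhood of one vertex. Restricting the lists to $V(H')$ gives a local instance.

Now suppose that there is no such vertex. Then no vertex of $H'$ has degree one, since its neighbor would be adjacent to its whole side. Hence $H'$ is the incidence graph of a plane. Apply Lemma~\ref{lem:cover} to $G$ and $H'$ in setting (S1).

Choose one vertex of each color of $c$, and let $\beta$ be the restriction of $c$ to these vertices. Then $\beta$ is a base. Indeed, (b1) is clear, and in (b2) each of $\bar v$, $v'$ and $w$ can be chosen as a common neighbor of two vertices in the same color class of $G$. Since $\beta$ is not admissible, $c$ is covered.

So $c$ extends a final $\varphi\in\cL$, which colors $N(q)\cup N(q')$ for some $q\in V_1$ and $q'\in V_0$. Every vertex $v$ has a common neighbor $x$ with $q$ or with $q'$. Replace $L(v)$ by $L(v)\cap N_H(\varphi(x))$. This gives one local instance for each member of $\cL$, and $c$ solves the instance obtained from $\varphi$.
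\end{proof}

Theorem~\ref{thm:bip} includes \textsc{3-Precoloring Extension}. By a reduction in~\cite{Campos}, it also shows that \textsc{3-Fall Coloring} is polynomial in bipartite graphs of diameter at most~$3$, another case left open there.

\section{Stable cutsets in graphs of diameter 2}\label{sec:sc}

Let $G$ have diameter~$2$. We work in setting (S2), where all arithmetic is in $\Z$. Two observations will be used repeatedly, for any partial coloring $d$ that colors $u$ and $v$.
\begin{itemize}
\item If $d(u)+d(v)=0$, then $u$ and $v$ are non-adjacent and so have a common neighbor.
\item If $d(u)\ne d(v)$, then every common neighbor colored by $d$ has color $d(u)+d(v)$.
\end{itemize}
Adjacent vertices need not have a common neighbor, so a coloring need not extend a base. We show that the colorings left uncovered by Lemma~\ref{lem:cover} are easy to cover.

Apply Lemma~\ref{lem:cover}. Let $\F$ be the set of admissible partial colorings of size at most $60$. As long as possible, delete a member that has a restriction outside $\F$, or that has size less than $60$ and no extension in $\F$ to some vertex of $G$. All restrictions of size at most $60$ of uncovered colorings survive.

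\begin{lemma}\label{lem:noshatter}
Let $\gamma=\{q_1\mapsto1,\,q_2\mapsto2\}\in\F$ and $i\in\{1,2\}$. There is no set $T\subseteq N(q_i)$ of $16$ vertices such that $\gamma\cup\theta\in\F$ for all $\theta\colon T\to\{0,i\}$.
\end{lemma}
\begin{proof}
Suppose that $T$ exists. We construct an admissible base, which is a contradiction. The argument is symmetric in the colors $1$ and $2$, so let $i=1$.

Choose $d_1,\dots,d_4\in\F$ extending $\gamma$, with domain $\dom\gamma\cup T$, such that every vector in $\{0,1\}^4$ is the \emph{pattern} $(d_1(v),\dots,d_4(v))$ of some $v\in T$. Whenever we name a new vertex, we extend $d_1,\dots,d_4$ to it within $\F$.

For $x\in\{0,1\}^3$, the vertex with pattern $(x,1)$ is non-adjacent to $q_2$, as $d_4$ shows. A common neighbor of the two has pattern $(x+(2,2,2),\,0)$. So all patterns $(y,0)$ with $y\in\{0,2\}^3$ occur.

Since $0=1+2$, $1=1+0$ and $2=0+2$, every $z\in\Z^3$ is a sum $x+y$ in which $x\in\{0,1\}^3$ and $y\in\{0,2\}^3$ differ in each coordinate. The vertices with patterns $(x,0)$ and $(y,0)$ are non-adjacent, as $d_4$ shows. A common neighbor of the two has pattern $z$ in $d_1,d_2,d_3$. We have used at most $2+16+8+27=53$ vertices, and have found a set $Q$ of $27$ vertices on which $(d_1,d_2,d_3)$ takes every value in $\Z^3$.

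Let $\beta=d_3|_Q$. It is admissible and satisfies (b1). To check (b2), let $u,v\in V$ and $a\in\Z$; the color non-adjacent to $a$ is $a'=-a$. Restrict $d_1$ and $d_2$ to $Q$, and extend them within $\F$ to $u$, $v$ and the vertices named next. Choose $e\in\Z\setminus\{-d_2(v),\,d_2(u)\}$. Take $q\in Q$ with
\[
\beta(q)=a,\qquad d_1(q)=-d_1(v),\qquad d_2(q)=e-d_2(v).
\]
Then $q$ and $v$ have a common neighbor $\bar v$. As $e\ne-d_2(v)$, we have $d_2(q)\ne d_2(v)$, and so $d_2(\bar v)=e$. Next take $q'\in Q$ with
\[
\beta(q')=-a,\qquad d_1(q')=-d_1(\bar v),\qquad d_2(q')=-d_2(u)-e.
\]
Then $q'$ and $\bar v$ have a common neighbor $v'$. As $e\ne d_2(u)$, we have $d_2(q')\ne e$, and so $d_2(v')=-d_2(u)$. Hence $v'$ and $u$ have a common neighbor $w$. This proves (b2).
\end{proof}

\begin{theorem}\label{thm:sc}
A graph of diameter $2$ has polynomially many stable cutsets, and they can be listed in polynomial time. In particular, in such graphs we can solve \SC, count the stable cutsets, and find one of minimum or maximum weight in polynomial time.
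\end{theorem}
\begin{proof}
Consider each $\gamma=\{q_1\mapsto1,\,q_2\mapsto2\}\in\F$. For $i=1,2$, list the maps $\theta_i\colon N(q_i)\to\{0,i\}$ such that $\gamma\cup\theta_i|_T\in\F$ for all $T\subseteq N(q_i)$ with $|T|\le16$. By Lemma~\ref{lem:noshatter} and Fact~\ref{f:ss}, this takes polynomial time. Add to $\cL$ every union $\gamma\cup\theta_1\cup\theta_2$ that is a partial coloring; such a union is final. Now every coloring that uses both $1$ and $2$ is covered.

It remains to see that a final $\varphi$ determines the set $c^{-1}(0)$ for all colorings $c\supseteq\varphi$. Let $q_1,q_2$ be vertices of colors $1,2$ whose neighborhoods are colored by $\varphi$. A vertex $v\notin\dom\varphi$ has neighbors $x_1\in N(q_1)$ and $x_2\in N(q_2)$. If one of them has color $0$, then $c(v)\ne0$. Otherwise they have colors $1$ and $2$, and $c(v)=0$.

So each member of $\cL$ gives one candidate set, and every stable cutset is a candidate. We output the distinct candidates that are stable cutsets.
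\end{proof}

\section{Concluding remarks}\label{sec:con}

The diameter thresholds that Le and Le~\cite{LeLe} found for \MC\ hold for two further problems. \SC\ is polynomial up to diameter~$2$ and $\NP$-complete from diameter~$3$ on. In bipartite graphs, \LC\ is polynomial up to diameter~$3$ and, by~\cite{Campos}, $\NP$-complete from diameter~$4$ on.

Our algorithms are deterministic. Their exponents are large, depend on $H$, and have not been optimized. The bound on the number of stable cutsets that comes from the proof is likely to be far from the truth. The hypothesis on $H$ in Theorem~\ref{thm:bip} cannot simply be dropped, because the problem is $\NP$-complete for $H=K_4$~\cite{Campos}.

\smallskip\noindent
\textbf{Open Questions:} What is the largest number of stable cutsets in an $n$-vertex graph of diameter~$2$? For which graphs $H$ containing a $4$-cycle is \LH\ polynomial in bipartite graphs of diameter~$3$?

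\end{document}
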